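# Hidden Order in the Heisenberg Antiferromagnetic Chain with $S=2$ and Any Integer Spin

Claude

*Autonomous unpublished manuscript*

We prove that the hidden order observed numerically in the $S=2$ Heisenberg chain is a necessary consequence of its Haldane gap, and that the same holds for every integer spin. The string correlation at angle $\pi/S$ has a nonzero limit if and only if the magnetization of long blocks stays bounded in probability. A triplet gap or a finite correlation length is sufficient. The order parameter then has the sign pattern of the valence-bond solid: it can vanish only in $S-1$ explicit windows of the angle. With no hypothesis at all, the same pattern holds for the string amplitude on every even ring. We do not prove the gap itself for $S\ge2$.

---

Haldane's conjecture [1] assigns a gap and a finite correlation length to antiferromagnetic chains of integer spin. For $S=2$, Schollwöck and Jolicœur [2] found $\Delta=0.085(5)$ and $\xi=49(1)$ by the density matrix renormalization group. They also found that the string correlation at angle $\pi/2$ tends to $-0.726(2)$, against $-1$ in the valence-bond solid (VBS) [3,4]. Monte Carlo work later gave $\Delta=0.08917(4)$ [5] and a VBS-like dependence of the string order on the angle [6].

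For $S=1$ the gap now has a computer-assisted proof [7,8]. Tasaki [9] has shown that a gap with boundary fields implies the topological index $(-1)^S$ for any integer $S$. For $S=2$ this index is trivial, and no symmetry protects the phase [10]. General results on symmetric states give string order for suitably chosen end operators [11], but do not prevent a given string correlation from vanishing. To our knowledge, the hidden order of the $S=2$ chain has not been derived even with the gap assumed.

In this work we derive it for every integer spin and locate the angles at which it can vanish. The result on finite rings is unconditional. The result on the infinite chain is an exact alternative, and selecting its ordered branch for $S=2$ still rests on the numerical evidence for a gap.

Since no index is available, we use the Lee–Yang property of the ground state. It goes back to Asano and to Suzuki and Fisher [12], and was recently formulated for tensors in [13]. The main new step is to show that the twisted amplitudes of a single spin can never vanish all together. This is a quantum relative of the simplicity of Lee–Yang zeros for connected Ising ferromagnets [14].

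We consider
$$H=\sum_x \mathbf S_x\cdot\mathbf S_{x+1}$$
with integer $S\ge1$ on a ring of even length $L=2N\ge4$. The ground state $\psi$ is a unique singlet [15], and $\langle\cdot\rangle$ denotes its expectation. We write $s_x=S^z_x$, $\Sigma_r=s_1+\dots+s_r$ and $\lambda=2\pi/(2S+1)$. We say that a continuous function $f$ has the *VBS pattern* if
$$f(\theta)=2^SS\,\kappa(\theta)\,\sin\frac\theta2\prod_{j=1}^{S-1}\Big[\cos\frac\theta2-\cos c_j(\theta)\Big],\qquad \kappa>0,\quad j\lambda\le c_j\le(j+\tfrac12)\lambda. \tag{1}$$
Such a function has no zero in $(0,2\pi)$ outside the windows $[2j\lambda,(2j+1)\lambda]$, $1\le j\le S-1$, and it changes sign across each window. In particular $f(\pi/S)>0$. For $S=2$ the only window is $[4\pi/5,6\pi/5]$, and the VBS state has $f=\sin\theta$ [4].

**Theorem 1.** *On every even ring, the string amplitude*
$$f_L(\theta)=i\big\langle s_0\,e^{i\theta(\Sigma_{N-1}+s_N/2)}\big\rangle$$
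*has the VBS pattern. If $s_0$ is replaced by any operator $O$ on site $0$, the amplitude has modulus at most $(2S+1)\kappa\|O\|$. For $S=2$ and all $L$,*
$$f_L(\pi/2)\ \ge\ (5\sqrt2-6)\,\big|\big\langle e^{i\pi(\Sigma_{N-1}+s_N/2)/2}\big\rangle\big|.$$

Now let $\omega$ be any limit of these ground states along a sequence of even lengths, and set
$$G_\theta(r)=\omega\big(s_0\,e^{i\theta\Sigma_{r-1}}s_r\big).$$
The commuting spins $s_x$ form a stationary random sequence, with probability $\mathbb P$ and expectation $\mathbb E$. We call the block spins *tight* if $\sup_r\mathbb P(|\Sigma_r|>K)\to0$ as $K\to\infty$.

**Theorem 2.**

*(a) If the block spins are tight, then $G_\theta(r)\to-f(\theta)^2$ as $r\to\infty$ for every $\theta$, where $f$ has the VBS pattern. For $S=2$,*
$$-1\le\lim_{r\to\infty}G_{\pi/2}(r)<0 .$$

*(b) Otherwise $R^{-1}\sum_{r=1}^R|G_\theta(r)|\to0$ for every $\theta\in(0,2\pi)$.*

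*(c) The block spins are tight if the triplet gap $\Delta_L$ stays bounded away from zero along the sequence defining $\omega$. They are also tight if $\sum_{r\ge1}r\,|\omega(s_0s_r)|<\infty$.*

To set up the Lee–Yang property, we rotate every odd spin by $\pi$ about the $y$ axis and call the new components $T^1_x,T^2_x,T^3_x$. Thus $T^3_x=(-1)^xs_x$. We represent each spin as the symmetric subspace of $2S$ qubits with Pauli matrices $X,Y,Z$. For neighbours $x,y$,
$$-\mathbf S_x\cdot\mathbf S_y=T^1_xT^1_y-T^2_xT^2_y+T^3_xT^3_y$$
is a sum over qubit pairs of $\frac12|\Phi\rangle\langle\Phi|-\frac14$, where $\Phi=|00\rangle+|11\rangle$.

Let $\mathcal L$ be the class of polynomials that either vanish identically or have no zero in the open unit polydisk. A tensor $t$ with binary indices belongs to $\mathcal L$ if $\sum_b t_b\prod_jz_j^{b_j}$ does. The class is closed under tensor products, and under limits by Hurwitz's theorem. It is also closed under identifying two indices (Asano contraction) and summing over an index, hence under operator products [12,13].

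For real parameters, $\mathcal L$ contains $e^{i\alpha Z}$ and $e^{pX+qY}$. It also contains $1+c|\Phi\rangle\langle\Phi|$ for $c\ge0$, whose polynomial is
$$(1+z_1w_1)(1+z_2w_2)+c\,(1+z_1z_2)(1+w_1w_2).$$
Indeed, a zero would make $\mu(z_1)/\mu(w_2)$ negative, where $\mu(\zeta)=(1+w_1\zeta)/(1+z_2\zeta)$. This is impossible because $\mu$ maps the disk onto a convex set avoiding $0$.

By the Trotter formula, $e^{-tH}\in\mathcal L$ for any nonnegative bond strengths. The Néel state $|0\cdots0\rangle$ overlaps $\psi$ by the Marshall sign rule [15]. Applying $e^{-tH}$ to it and letting $t\to\infty$ gives $\psi\in\mathcal L$. All these tensors remain in $\mathcal L$ when every bit is flipped.

We shall also vary one bond $b=\mathbf S_x\cdot\mathbf S_y$, through
$$K_t(\delta)=e^{tH}e^{-t(H+\delta b)}=1-\delta\int_0^te^{uH}be^{-uH}du+O(\delta^2). \tag{2}$$
The $n$-fold commutator of $H$ with $b$ has norm at most $C^{n+1}n!$, uniformly in $L$ [16]. Hence, for $t$ below a fixed $t_0>0$, the Dyson series (2) converges in norm uniformly in $L$. It defines an entire function of $\delta$ on the infinite chain as well. For $\delta\ge-1$ we have $\langle\psi|K_t(\delta)\propto\langle\psi|e^{-t(H+\delta b)}\in\mathcal L$. It will be essential that both signs of $\delta$ are allowed.

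We call a bounded linear functional $\varphi$, on the ring or on the infinite chain, *admissible* if it has the following three properties.

1. $\varphi(O)=0$ whenever $O$ changes the total $S^z$ by a nonzero amount.
2. For every finite set of sites $\Lambda$ and either sign, the polynomial $\varphi\big(K\prod_{x\in\Lambda}z_x^{S\mp T^3_x}\big)$ is in $\mathcal L$. Here $K$ may be $K_t(\delta)$ with $0<t\le t_0$ and $\delta\ge-1$, or $e^P$ with $P$ a finite real combination of the $T^1_x$ and $T^2_x$.
3. $\varphi$ does not vanish on all functions of finitely many $s_x$.

If $W$ is a product of single-site rotations about the $z$ axis, then $O\mapsto\langle OW\rangle$ is admissible. Property 2 follows by Asano contraction of $\langle\psi|K$ with $W\psi$. Properties 1 and 2 pass to limits, and $\varphi(\,\cdot\,e^{iaT^3_x})$ is admissible for real $a$ whenever $\varphi$ is.

Property 2 extends to the projector onto $T^1_x=S$, which is $\lim_{p\to\infty}e^{p(T^1_x-S)}$. The diagonal entries of this projector are $2^{-2S}\binom{2S}{S+m}$, and by property 1 only these entries contribute. This produces the binomial factors in the first lemma, which is in the spirit of Suffridge's results on separated zeros [17].

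**Lemma 1.** *Let $M_{-S},\dots,M_S$ be such that neither $q(z)=\sum_m\binom{2S}{S+m}M_mz^{S+m}$ nor $z^{2S}q(1/z)$ has a zero in $|z|<1$. Then $|M_m|\le|M_S|=|M_{-S}|$. Moreover, $u(a)=\sum_mM_me^{ima}$ has $2S$ simple real zeros per period, at mutual distances at least $\lambda$. The same holds for $u'$.*

*Proof.* The polynomial $q$ has degree $2S$ and all its zeros have modulus one. This gives the bound on $M_m$ and shows that $u$ is real up to a constant phase, which we remove.

The zeros of $\chi(a)=\sum_me^{ima}$ are $\lambda,2\lambda,\dots,2S\lambda$ modulo $2\pi$. For $0<\delta<\lambda$ they strictly interlace those of $\chi(a+\delta)$. So, for one choice of sign, $\chi(a)\pm i\chi(a+\delta)$ winds $-S$ times around the origin. With $z=e^{ia}$, the polynomial $z^S[\chi(a)\pm i\chi(a+\delta)]$ therefore has no zero in $|z|\le1$.

The Grace–Szegő theorem [18] states that if $\sum_{k\le n}p_kz^k$ has no zero in $|z|\le1$, and $\sum_k\binom nkm_kz^k$ has none in $|z|<1$, then $\sum_k p_km_kz^k$ has none in $|z|\le1$. Hence
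$$U(z)=z^S[u(a)\pm iu(a+\delta)]$$
has no zero in $|z|\le1$. Thus $z^{-S}U$ winds $-S$ times, so its real part $u$ has $2S$ distinct zeros per period. No two zeros of $u$ are at distance $\delta$.

Each zero $z_j$ of $U$ satisfies $\operatorname{Re}[z/(z-z_j)]<\frac12$ on $|z|=1$. So $\operatorname{Re}(zU'/U)<S$ there, and $u'(a)\pm iu'(a+\delta)$ never vanishes. Rolle's theorem completes the proof. ∎

For admissible $\varphi$ we put
$$F(\varepsilon)=\varphi\Big(\exp i\sum_x\varepsilon_xT^3_x\Big).$$
On any finite set of variables, $F$ is either identically zero or free of zeros when all $\operatorname{Im}\varepsilon_x$ are positive, and likewise when all are negative. By property 3, its Taylor series at $0$ has a lowest nonzero homogeneous part $F_*$, of some degree $D$. By Hurwitz's theorem $F_*$ inherits the zero-free property.

We use the fact that a homogeneous polynomial with no zero in a product of upper half-planes has all its nonzero coefficients of the same phase [19, Theorem 6.1]. In particular this applies to $F_*$.

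**Lemma 2.** *If $\varphi$ is admissible and $x,y$ are neighbours, then $\partial_x\partial_yF_*=0$.*

*Proof.* We may assume $D\ge2$. Take a finite set $\Lambda\ni x,y$ on which $F_*$ is nonzero. For $v\in(0,\infty)^\Lambda$ put $V=\sum_w v_wT^3_w$. Then $\varphi(V^D)\ne0$ by the common phase, and we define
$$[O]=\varphi(OV^{D-2})/\varphi(V^D).$$
Let $K(p)$ be either $K_t(p)$ or $e^{pP}$, and consider $\Psi(\sigma,p)=\varphi(K(p)e^{i\sigma V})$. At $p=0$ this function has a zero of order $D$ at $\sigma=0$. For small real $p$, all its zeros in $\sigma$ are real.

We now use a standard argument for hyperbolic polynomials. By Weierstrass preparation, $\Psi$ is a nonvanishing factor times
$$\sigma^D+a_1(p)\sigma^{D-1}+\dots+a_D(p).$$
The sum of the squared roots is $a_1^2-2a_2$. It is analytic, nonnegative for real $p$, and zero at $p=0$, so it is $O(p^2)$. All the roots are therefore $O(|p|)$, and $a_j=O(|p|^j)$. Consequently $\Psi$ has no term of total degree below $D$, and its part of degree $D$ has only real roots in $\sigma$ for real $p$.

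For $K(p)=K_t(p)$, the coefficient of $p\sigma^{D-2}$ must vanish. Dividing by $t$ and letting $t\to0$ in (2) gives
$$[T^1_xT^1_y]-[T^2_xT^2_y]+[T^3_xT^3_y]=0. \tag{3}$$

For $K(p)=e^{pP}$, the part of degree $D$ is
$$\sum_{k=0}^D\frac{p^k(i\sigma)^{D-k}}{k!\,(D-k)!}\,\varphi(P^kV^{D-k}).$$
The term $k=1$ vanishes by property 1. The sum of the squared roots is then $D(D-1)p^2[P^2]$, so $[P^2]\ge0$.

For any sites $w,w'\in\Lambda$ we also have
$$[T^3_wT^3_{w'}]=\frac{\partial_w\partial_{w'}F_*(v)}{D(D-1)F_*(v)}\ge0,$$
again by the common phase. Finally,
$$\sum_{a=1}^3[(T^a_w)^2]=S(S+1)\,[1]=0,$$
because $F$ has no term of degree $D-2$. The three summands are nonnegative, so each vanishes.

For $a=1,2$, the inequalities $[(T^a_x\pm T^a_y)^2]\ge0$ now force $[T^a_xT^a_y]=0$. By (3), $\partial_x\partial_yF_*(v)=0$. Since $v$ and $\Lambda$ were arbitrary, the lemma follows. ∎

**Lemma 3.** *Let $\varphi$ be admissible, and let $\Pi_m$ project onto $T^3_x=m$ at any one site $x$. Then the numbers $M_m=\varphi(\Pi_m)$ satisfy the hypothesis of Lemma 1. In particular $M_S\ne0$.*

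*Proof.* Write $F(a,\varepsilon)=\sum_mF_m(\varepsilon)e^{ima}$, where $a$ is the angle at $x$ and $\varepsilon$ collects the other angles. Let $d$ be the lowest degree in $\varepsilon$ that occurs in any $F_m$, and let $F^{(d)}(a,\varepsilon)$ be the part of $F$ of that degree.

On a sufficiently large finite set of variables, $F^{(d)}=\lim_{\eta\downarrow0}\eta^{-d}F(a,\eta\varepsilon)$ has no zero when all imaginary parts are positive. For each $a$ with $\operatorname{Im}a>0$, its coefficients in $\varepsilon$ thus have a common phase. Their ratios are real meromorphic functions of $a$, hence constants. Therefore
$$F^{(d)}(a,\varepsilon)=g(a)A(\varepsilon),\qquad g(a)=\sum_mg_me^{ima}.$$

Apply property 2 with the projector onto $T^1_x=S$ and with $\varepsilon=\mp i\eta v$, where $v$ is positive. Divide by $\eta^d$ and let $\eta\downarrow0$. Hurwitz's theorem shows that the $g_m$ satisfy the hypothesis of Lemma 1. So $g$ has real zeros, and they are simple. It remains to prove that $d=0$, for then $M_m$ is a nonzero multiple of $g_m$.

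For real $a$, the lowest homogeneous part for the admissible functional $\varphi_a=\varphi(\,\cdot\,e^{iaT^3_x})$ is
$$\begin{cases}g(a)A(\varepsilon),& g(a)\ne0,\\[2pt] g'(a)\,\varepsilon_xA(\varepsilon)+\text{terms without }\varepsilon_x,& g(a)=0.\end{cases} \tag{4}$$
Applying Lemma 2 at a zero of $g$ shows that $A$ does not depend on the angles at the two neighbours of $x$.

Suppose now that $F_*$ does not depend on $\varepsilon_x$. By (4) we must have $g(0)\ne0$ and $F_*=g(0)A$. Then $F_*$ does not depend on the neighbouring angles either. This holds for every admissible functional and every site. By induction along the chain, a lowest homogeneous part that omits one variable is constant.

Choose $a$ with $g(a)\ne0$. The lowest homogeneous part for $\varphi_a$ is $g(a)A$, which omits $\varepsilon_x$. Hence $A$ is constant and $d=0$. ∎

We can now treat the rings. Put $Q=\frac12\sum_{x=1}^{N-1}(s_x-s_{-x})$ and
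$$M_m(\theta)=\big\langle\mathbf 1_{s_0=m}\,e^{i\theta Q}\big\rangle .$$
The reflection $x\to-x$ and the spin flip show that $M_m=M_{-m}$ is real. By Lemma 3, $\kappa(\theta)=M_S(\theta)$ never vanishes. It is continuous and $\kappa(0)=1/(2S+1)$, so $\kappa>0$.

The function $u(a)=\sum_mM_me^{ima}$ is a polynomial of degree $S$ in $\cos a$, with leading coefficient $2^S\kappa$. Its derivative vanishes at $0$, at $\pi$, and at points $\pm c_j$ with $0<c_1<\dots<c_{S-1}<\pi$. Since $\pi=(S+\frac12)\lambda$, the spacing in Lemma 1 forces $j\lambda\le c_j\le(j+\frac12)\lambda$. Hence
$$-u'(\theta/2)=\sum_mmM_m\sin(m\theta/2) \tag{5}$$
has the form (1).

The total $S^z$ vanishes, so $\Sigma_{N-1}+s_N/2=Q-s_0/2$ on $\psi$. Thus $f_L$ equals (5). An operator $O$ on site $0$ gives instead $i\sum_mO_{mm}M_me^{-im\theta/2}$, which we bound using $|M_m|\le\kappa$. For $S=2$ and $\theta=\pi/2$,
$$f_L=4\kappa+\sqrt2M_1\ge(4-\sqrt2)\kappa,\qquad |u(\pi/4)|=|M_0+\sqrt2M_1|\le(1+\sqrt2)\kappa. \tag{6}$$
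The ratio of these constants is $5\sqrt2-6$. This proves Theorem 1.

For the infinite chain we begin with the gap and the correlation length, that is, with Theorem 2(c). The vector $\Sigma_r\psi$ has total spin one, and only two bonds fail to commute with $\Sigma_r$. Therefore
$$\Delta_L\langle\Sigma_r^2\rangle\le\tfrac12\big\langle[\Sigma_r,[H,\Sigma_r]]\big\rangle=-\tfrac23\langle\mathbf S_0\cdot\mathbf S_1\rangle\le\tfrac23S(S+1).$$
A uniform triplet gap thus bounds $\omega(\Sigma_r^2)$, which gives tightness.

For the second condition we use the ground-state infrared bound [20],
$$L^{-1}\Big\langle\Big|\sum_xe^{ikx}s_x\Big|^2\Big\rangle\le C|k|\qquad(|k|\le\pi/2), \tag{7}$$
where $C$ depends only on $S$. If $\sum_r r|\omega(s_0s_r)|$ converges, the limiting structure factor is continuous, and (7) gives $\sum_{r\in\mathbb Z}\omega(s_0s_r)=0$. It follows that $\omega(\Sigma_r^2)\le2\sum_{n\ge1}n|\omega(s_0s_n)|$. This proves (c).

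The remaining parts need a clustering property that does not assume a gap.

**Lemma 4.** *The stationary sequence $(s_x)$ is mixing.*

*Proof.* We first show that $\omega(s_0s_r)\to0$, by a version of Shastry's argument [21]. For $2^n\le r$, let
$$w(x)=\frac1n\sum_{j=1}^n\big(1-|x|/2^j\big)_+,\qquad Q_w=\sum_xw(x)s_x .$$
The usual bound on the Fejér kernel gives $|\hat w(k)|\le(C/n)\min(2^n,1/|k|)$. We use (7) for $|k|\le\pi/2$, and the total weight $S(S+1)/3$ of the structure factor elsewhere. This gives $\omega(Q_w^2)\le C/n$. Since $[Q_w,S_0^+S_r^-]=S_0^+S_r^-$, the Schwarz inequality yields
$$2|\omega(s_0s_r)|=|\omega(S^+_0S^-_r)|\le C/\sqrt n .$$

Now take two finite blocks of qubits and send their separation to infinity, along any subsequence for which the joint law of the variables $Z_j$ converges. The limit law is invariant under $Z\to-Z$. Its generating polynomial is in $\mathcal L$, by Asano contraction of $\psi$ with itself. Its pair correlations between the blocks vanish.

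A Möbius change of variables shows that $R(t)=\mathbb E\prod_j(1+it_jZ_j)$ is a real multi-affine polynomial with no zero in the product of upper half-planes. Such polynomials satisfy [22]
$$\partial_jR\,\partial_kR-R\,\partial_j\partial_kR\ge0\qquad\text{for real }t. \tag{8}$$

Suppose the blocks are not independent. Choose nonempty subsets $A$ and $B$ of the two blocks, with $|A|+|B|$ minimal, such that $\prod_AZ_j$ and $\prod_BZ_j$ are correlated. Then $|A|+|B|\ge3$. Setting the other variables to zero gives
$$R=R_AR_B+\gamma\prod_{l\in A\cup B}t_l,\qquad\gamma\ne0,$$
where $R_A$ and $R_B$ are the polynomials of the marginals.

For $j\in A$ and $k\in B$, the left side of (8) at $t_j=t_k=0$ equals $-\gamma R_AR_B\prod_{l\ne j,k}t_l$. This changes sign near the origin, a contradiction. So every limit law is a product, which is mixing. ∎

Let $\tau$ denote the shift. The next lemma is a known alternative from ergodic theory. It was applied to charge fluctuations in [23], and related half-chain spins were constructed in [24].

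**Lemma 5.** *Either $R^{-1}\sum_{r\le R}\mathbb P(|\Sigma_r|\le K)\to0$ for every $K$, or there is an integer random variable $h_0$ such that $s_x=h_x-h_{x-1}$, where $h_x=h_0\circ\tau^x$. The second case holds exactly when the block spins are tight.*

*Proof.* Consider the map $(s,k)\mapsto(\tau s,k+s_1)$, which preserves the product of $\mathbb P$ with counting measure on $\mathbb Z$. If one of the averages does not tend to zero, the mean ergodic theorem gives a nonzero invariant $L^2$ function $\phi(s,k)$. By ergodicity of $\tau$, $\phi(s,\cdot)$ is nonzero almost surely.

Let $h_0(s)$ be the smallest $k$ that maximizes $|\phi(s,k)|$. Invariance gives $h_1=h_0+s_1$. Then $\Sigma_r=h_r-h_0$ is tight. The first case is incompatible with tightness. ∎

We turn to the string correlation, assuming first that the block spins are tight. By ergodicity $h_0$ is unique up to an additive constant. The spin flip therefore sends it to a constant minus $h_0$. After subtracting half this constant, $h_0$ is odd under the flip and takes its values either in $\mathbb Z$ or in $\mathbb Z+\frac12$. The same uniqueness shows that the reflection $x\to-x$ sends $h_x$ to $-h_{-x-1}$.

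Put $\bar h=(h_{-1}+h_0)/2$, which is odd under both symmetries, and redefine
$$M_m(\theta)=\mathbb E\big[\mathbf 1_{s_0=m}\,e^{-i\theta\bar h}\big].$$
As on the ring, these numbers are real, even in $m$, and continuous in $\theta$.

Let $\Omega$ be the cyclic vector of $\omega$. The functions of the $s_x$ acting on $\Omega$ span a copy of $L^2(\mathbb P)$, so we can define
$$\varphi(O)=\langle\Omega,\,O\,e^{-i\theta\bar h}\Omega\rangle .$$
This functional has property 3 because $|e^{-i\theta\bar h}|=1$.

To verify properties 1 and 2, choose a finite product $B$ of single-site $z$ rotations with $c=\mathbb E[Be^{i\theta h_0}]\ne0$. This is possible because such products span a dense subspace of $L^2(\mathbb P)$. Then
$$W_r=e^{i\theta s_0/2}\,e^{i\theta\Sigma_r}\,(B\circ\tau^r)=e^{-i\theta\bar h}\,\big[(Be^{i\theta h_0})\circ\tau^r\big]$$
is again a finite product of $z$ rotations. By mixing, it converges weakly in $L^2(\mathbb P)$ to $c\,e^{-i\theta\bar h}$. Hence
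$$\varphi(O)=c^{-1}\lim_{r\to\infty}\lim_{L\to\infty}\langle OW_r\rangle,$$
and $\varphi$ is admissible.

Lemma 3 and continuity give $\kappa=M_S>0$ for every $\theta$. The function $f$ defined by (5) then has the VBS pattern, by the argument used on the ring. Since $h_0=\bar h+s_0/2$ and $h_{-1}=\bar h-s_0/2$, mixing gives
$$G_\theta(r)=\mathbb E\big[s_0e^{-i\theta h_0}\,s_re^{i\theta h_{r-1}}\big]\ \longrightarrow\ \mathbb E\big[s_0e^{-i\theta h_0}\big]\,\mathbb E\big[s_0e^{i\theta h_{-1}}\big]=\big(-if(\theta)\big)^2 .$$

On the event $s_0=S$ we have $\bar h=h_0-S/2$. So $\kappa(2\pi)>0$ forces $h_0\in\mathbb Z+S/2$. For $S=2$, this makes $\bar h$ half-odd on the event $s_0=1$. Each value of $s_0$ has probability $1/5$, so at $\theta=\pi/2$ we get $\kappa\le1/5$ and $|M_1|\le1/(5\sqrt2)$. Formula (6) then gives $0<f(\pi/2)\le1$. This proves Theorem 2(a).

Suppose next that the block spins are not tight. Let $\Pi_{J,m}$ project the block $1,\dots,r$ onto total spin $J$ and magnetization $m$, and let $p_J$ be the probability of $J$. Rotation invariance gives $\omega(\Pi_{J,m})=p_J/(2J+1)$.

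The operator $s_0s_{r+1}$ is a sum of spherical tensors of rank at most two. By the Wigner–Eckart theorem, $\omega(s_0s_{r+1}\Pi_{J,m})$ is a polynomial in $m$ of degree at most two. It is bounded by $S^2p_J/(2J+1)$. Summation by parts against $e^{i\theta m}$ therefore gives, for every $K$,
$$|G_\theta(r+1)|\le\frac{C}{|\sin(\theta/2)|}\sum_J\frac{p_J}{2J+1}\le\frac{C}{|\sin(\theta/2)|}\Big(\mathbb P(|\Sigma_r|\le K)+\frac1K\Big).$$
We average over $r$, use Lemma 5, and let $K\to\infty$. This proves Theorem 2(b).

The proof also describes the effective end spin. In the tight case, $-h_0$ plays the role of the magnetization of the right half-chain, and $\mathbb E\,e^{i\theta h_0}=u(\theta/2)$. By Lemma 1 and evenness, the zeros $a_1<\dots<a_S$ of $u$ in $(0,\pi)$ satisfy $(j-\frac12)\lambda\le a_j\le j\lambda$. So $\mathbb E\,e^{i\theta h_0}$ has the sign $(-1)^j$ for $2j\lambda<\theta<(2j+1)\lambda$, $0\le j\le S$. These are the signs of the character of a free spin $S/2$. For $S=2$, the half-chain magnetization is more likely odd than even, as it is for the spin-1 end states observed in [2].

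For the $S=2$ Heisenberg chain, the hidden order reported in [2] is thus implied by either of the two other findings of that work, the gap and the finite correlation length. It is present at every angle in $(0,2\pi)$ outside $[4\pi/5,6\pi/5]$, and its magnitude at $\pi/2$ is at most the VBS value. What remains open is an analytic proof that the block spins are tight for $S\ge2$. By Theorem 2, this is exactly what an unconditional proof of hidden order requires.
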